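\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}

\title[Classification of non-commutative Koszul brackets]{Classification and range of validity of non-commutative Koszul brackets}
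\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Naturality and the generalized Jacobi identities alone force a nonzero hierarchy of higher brackets to come from a natural formal change of coordinates. In characteristic $0$, Koszul brackets extend to every variety of unitary algebras, and the extension is unique exactly in the power-associative case. In characteristic $p$, they extend to a variety of associative algebras if and only if one explicit Lie identity of degree $p$ holds; existence implies uniqueness for all such varieties exactly when $p\le 5$.
\end{abstract}
\maketitle

\section*{Introduction}

To a linear endomorphism $f$ of a unitary graded commutative algebra, Koszul \cite{koszul} attached the brackets
\begin{equation}\label{equ.koszul}
\Psi^n_f(a_1,\ldots,a_n)=\sum_{I\sqcup J=\{1,\ldots,n\}}\pm(-1)^{\#J}\,f\Big(\prod_{i\in I}a_i\Big)\prod_{j\in J}a_j,\qquad n\ge0,
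\end{equation}
where $\pm$ is the Koszul sign. They obey the generalized Jacobi identities \cite{BDA,krav}. Extensions to associative algebras with the same property were found by Bering \cite{bering}, Bandiera \cite{bandiera}, and Manetti and Ricciardi \cite{MR}. Manetti showed that these extensions coincide and characterized them \cite[Theorem 2.1]{manetti}: in characteristic $0$, exactly one hierarchy of brackets on unitary associative algebras satisfies five conditions, called generalized Jacobi, naturality, base change, initial terms and gauge fixing.

Our first aim is to remove the last three conditions, together with the assumptions of associativity and of characteristic $0$. Theorem~\ref{thm.class} describes all the solutions of the first two conditions, over any infinite field and for algebras over any operad $\sP$ with finite dimensional components and $\sP(1)=\K$. Every nonzero solution is obtained by pulling back affine vector fields along a natural formal chart, which is unique up to a scalar. By Theorem~\ref{thm.squarezero}, when the unary bracket is nondegenerate it is even enough to ask that square zero operators of degree $1$ give curved $L_\infty$ structures.

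Our second aim is to find how far existence and uniqueness of Koszul brackets reach. In characteristic $0$ the five conditions have a solution on every variety of unitary algebras, and it is unique if and only if the variety is power-associative (Theorem~\ref{thm.zero}). Formula \eqref{equ.koszul} has integer coefficients, so the same problem makes sense in characteristic $p$. There, a variety of associative algebras carries Koszul brackets if and only if it satisfies
\begin{equation}\label{equ.W}
\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}\,\{\ad_a^{\,i-1}b,\ \ad_a^{\,p-1-i}c\}=0,
\end{equation}
where $\{-,-\}$ is the commutator and $\ad_a=\{a,-\}$. In that case there is exactly one choice for which the brackets of multiplication operators vanish in arity $\ge p$ (Theorem~\ref{thm.existence}). This normalization is superfluous if $p\le5$ or if the variety is Lie nilpotent of class $<p$, but for every $p\ge7$ there are varieties where it is needed (Theorem~\ref{thm.uniquep}).

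Besides \cite{manetti}, the closest work is due to Markl. He proved in \cite{markl1} that natural $L_\infty$ braces on commutative algebras, and natural $A_\infty$ braces on associative algebras, are twistings of the trivial ones. The reading of twistings as pull-backs of vector fields comes from \cite{markl2}. Those results assume characteristic $0$, no curvature, and a unary brace equal to the operator, and the proof in \cite{markl1} rests on an acyclicity theorem. Here the chart is instead read off from one component of the Jacobi identity. In positive characteristic we use the calculus of the generic element as developed by Petracci \cite{petracci}. She showed that the truncated Bernoulli series represents nilpotent Lie algebras of class $N$ by formal vector fields when $N!$ is invertible, which is also the range of the Lazard correspondence \cite{lazard}. For $p\ge5$ the identity \eqref{equ.W} is strictly weaker than this nilpotency condition.

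Section~\ref{sec.setup} describes natural operations, and Section~\ref{sec.class} contains the classification. Section~\ref{sec.zero} applies it to Koszul brackets and settles characteristic $0$. Sections~\ref{sec.existence} and~\ref{sec.unique} treat characteristic $p$. The last section discusses degenerate $L_\infty$ structures and a question that we leave open.

\bigskip
\section{General setup}\label{sec.setup}

We work with $\Z$-graded vector spaces over an infinite field $\K$ of arbitrary characteristic, and $V^{\odot n}$ denotes the coinvariants of the symmetric group $\Sigma_n$ in $V^{\otimes n}$. Consider the following products of graded spaces:
\[ D(V)=\prod_{n\ge0}\Hom^*(V^{\odot n},V),\qquad M(V)=\prod_{n\ge0}\Hom^*(V\otimes V^{\odot n},V).\]
The component of arity $n$ of $X\in D(V)$ is written $X^n$. The formulas
\begin{align*}
(RS)(w;v_1,\ldots,v_n)&=\sum_{I\sqcup J}\pm R(S(w;v_I);v_J),\\
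(RX)(v_1,\ldots,v_n)&=\sum_{I\sqcup J}\pm R(X(v_I);v_J)
\end{align*}
make $M(V)$ an associative algebra containing $\End^*(V)$, and $D(V)$ a left module over it. An element of $M(V)$ of degree $0$ is invertible if and only if its \emph{constant term}, the component with $n=0$, is invertible.

Define $d\colon D(V)\to M(V)$ by $dX(w;v_1,\ldots,v_n)=X(w,v_1,\ldots,v_n)$. The Nijenhuis--Richardson product and bracket \cite{NR} are
\[ X\barwedge Y=dX\,Y,\qquad [X,Y]=X\barwedge Y-(-1)^{|X||Y|}Y\barwedge X,\]
and the pre-Lie identity, which holds over $\Z$, reads
\begin{equation}\label{equ.prelie}
X\barwedge[Y,Z]=(X\barwedge Y)\barwedge Z-(-1)^{|Y||Z|}(X\barwedge Z)\barwedge Y.
\end{equation}
The elements of arity at most $1$ form the Lie subalgebra $\Aff^*(V)=V\oplus\End^*(V)$, in which $[f,x]=f(x)$.

A \emph{chart} is an element $\phi\in D(V)$ of degree $0$ such that $\phi^1$ is invertible. For $x\in V$ and $f\in\End^*(V)$ we then set
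\[ \phi^*x=(d\phi)^{-1}x,\qquad \phi^*f=(d\phi)^{-1}f\phi.\]

\begin{lemma}\label{lem.chart}
For every chart $\phi$, the map $\phi^*\colon\Aff^*(V)\to D(V)$ is a morphism of graded Lie algebras.
\end{lemma}

\begin{proof}
We have $(\phi\barwedge\phi^*f)\barwedge Z=f(\phi\barwedge Z)$ and $(\phi\barwedge\phi^*x)\barwedge Z=0$. By \eqref{equ.prelie}, the bijection $\phi\barwedge-$ therefore sends $[\phi^*f,\phi^*g]$, $[\phi^*f,\phi^*x]$ and $[\phi^*x,\phi^*y]$ to $[f,g]\phi$, $f(x)$ and $0$ respectively.
\end{proof}

Fix an operad $\sP$ of finite dimensional ungraded vector spaces with $\sP(1)=\K$; constants are allowed. By an \emph{algebra} we mean a graded $\sP$-algebra. Associative, commutative, Lie, pre-Lie and Poisson algebras are examples.

A \emph{variety} will be a class of unitary, possibly nonassociative, graded algebras which is defined by multilinear identities (with Koszul signs) and contains a nonzero algebra. We identify a variety with its operad, which is of the above type. A variety contains all unitary graded commutative algebras and is stable under tensor product with them.

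\begin{definition}\label{def.hierarchy}
A \emph{hierarchy} assigns to each algebra $A$ a linear map $\Psi\colon\Aff^*(A)\to D(A)$ of degree $0$, subject to the following two conditions.
\begin{enumerate}
\item \emph{Generalized Jacobi:} $\Psi$ preserves brackets.
\item \emph{Naturality:} if $\alpha\colon A\to B$ is a morphism of algebras, then $\alpha\Psi^n_x=\Psi^n_{\alpha(x)}\alpha^{\odot n}$ for $x\in A$, and $\alpha\Psi^n_f=\Psi^n_g\alpha^{\odot n}$ whenever $g\alpha=\alpha f$.
\end{enumerate}
A \emph{linear hierarchy} is defined in the same way, with $\End^*(A)$ in place of $\Aff^*(A)$. For a variety, the remaining conditions of \cite{manetti} are:
\begin{enumerate}\setcounter{enumi}{2}
\item \emph{Base change:} $\Psi_1^n$ and $\Psi^n_{Id}$ are multilinear over the centre, that is, over the elements which graded commute and associate with all others.
\item \emph{Initial terms:} $\Psi^0_x=x$ and $\Psi^0_f=f(1)$.
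\item \emph{Gauge fixing:} on the algebra $\K$, $\Psi^n_{Id}=0$ for $n>0$.
\end{enumerate}
\end{definition}

Without base change, the coefficients of a natural operation may depend on the degrees of its arguments. Let $m$ be a finite multiset of integers $d_1\le\cdots\le d_n$, let $\|m\|$ be its sum, and let $\Sigma_m\subseteq\Sigma_n$ be the stabilizer of $(d_1,\ldots,d_n)$. For $r\in\Z$ put
\[ F_m=\sP(n)^{\Sigma_m},\quad U_{r,m}=\sP(1+n)^{\Sigma_m},\qquad F=\prod_mF_m,\quad U=\prod_{r,m}U_{r,m}.\]
An element of $F_m$ gives an element of every $D(A)$: evaluate it on arguments of degrees $d_1,\ldots,d_n$, and extend by graded symmetry and by zero. Similarly $U_{r,m}$ maps to $M(A)$, the distinguished argument having degree $r$. The space $U_{r,\emptyset}$ is spanned by the projection $\pi_r$ onto degree $r$, so the constant terms form the commutative algebra $U_0=\K^{\Z}$. We fix a family $(h_\alpha)$ which is a union of bases of the spaces $F_m$, and write $s_\alpha=\|m\|$ when $h_\alpha\in F_m$.

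Natural expressions involving operators $f,g$ are compared in the algebra freely generated by $x_1,\ldots,x_n$ under the operations of $\sP$ and the linear operators $f,g$. The multilinear part of this algebra has the usual description by trees. It is a direct sum over the rooted trees with leaves $x_1,\ldots,x_n$ and internal edges marked by $f$ or $g$, where a vertex with $k\ge0$ inputs carries an element of $\sP(k)$.

Call a tree a \emph{chain} if its internal edges lie on a single path starting at the root. A chain has no automorphisms, so it contributes the tensor product of the spaces at its vertices. If $m$ is the multiset of degrees of the $x_i$, the $\Sigma_m$-invariants in the sum of the chains with one internal edge $f$ are therefore
\begin{equation}\label{equ.invariants}
\bigoplus_{m=m'+m''}U_{|f|+\|m''\|,\,m'}\otimes F_{m''},
\end{equation}
and similarly for longer chains. Letting all degrees vary, we see that the natural expressions
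\[ \sum Rfh,\qquad \sum RfSgh,\qquad \sum RfSx\qquad (R,S\in U,\ h\in F,\ x\in A)\]
determine the tensors $\sum R\otimes h$, $\sum R\otimes S\otimes h$ and $\sum R\otimes S$. These lie in $U\hot F$, $U\hot U\hot F$ and $U\hot U$, where $\hot$ denotes the product of the tensor products of the factors. All the infinite sums below are finite in each such factor.

Since $\sP(1)=\K$, imposing the relation $f^2=0$ only removes the trees in which a vertex with one input joins two edges marked $f$.

\begin{lemma}\label{lem.natural}\leavevmode
\begin{itemize}
\item[(a)] The natural elements of degree $0$ of $D(A)$ and of $M(A)$ are the elements of $F$ and of $U$ respectively. In particular, every natural linear map $A\to D(A)$ of degree $0$ is $x\mapsto Sx$ for some $S\in U$.
\item[(b)] Every natural linear map $\End^*(A)\to D(A)$ of degree $0$ is $f\mapsto\sum_\alpha R_\alpha fh_\alpha$, for unique $R_\alpha\in U$.
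\item[(c)] Every natural rule attaching an element of $D(A)$ of degree $1$ to each square zero operator $f$ of degree $1$ has the same form, for unique $R_\alpha\in\prod_mU_{s_\alpha+1,m}$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case the operation is determined by its value on the generators of the appropriate free algebra. Since $\K$ is infinite, the endomorphisms $x_i\mapsto\lambda x_i$ show that this value is multilinear. By graded symmetry it is $\Sigma_m$-invariant. This proves (a).

In (b), let $\rho_\lambda$ be the algebra automorphism multiplying by $\lambda^k$ the trees with $k$ internal edges. As $\rho_\lambda f=\lambda f\rho_\lambda$, naturality and linearity in $f$ show that only $k=1$ occurs. In (c), $k=1$ is forced by the degree. Both statements now follow from \eqref{equ.invariants}.
\end{proof}

The elements of $\prod_n\sP(n)^{\Sigma_n}\subset F$ and of $\prod_n\sP(1+n)^{\Sigma_n}\subset U$ will be called \emph{uniform}. A natural rule is uniform if it can be written as in Lemma~\ref{lem.natural} with uniform elements only, the $h_\alpha$ being replaced by bases of the spaces $\sP(n)^{\Sigma_n}$. Thus each bracket is given by one formula, which depends on degrees only through Koszul signs.

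\bigskip
\section{The classification theorem}\label{sec.class}

A \emph{natural chart} is an element $\phi\in F$ such that $\phi^1$ is invertible in $U_0$.

\begin{theorem}\label{thm.class}
The nonzero linear hierarchies are exactly the maps $\Psi_f=\phi^*f$, where $\phi$ is a natural chart. The nonzero hierarchies are exactly the maps
\[ \Psi_f=\phi^*f,\qquad \Psi_x=c\,\phi^*x,\]
where $\phi$ is a natural chart and $c\in\K$. In both cases $\Psi$ determines $\phi$ up to a nonzero scalar, and $\Psi$ is uniform if and only if $\phi$ is.
\end{theorem}

\begin{proof}
These maps are hierarchies by Lemma~\ref{lem.chart}, because $x+f\mapsto cx+f$ is a Lie endomorphism of $\Aff^*(A)$.

Conversely, let $\Psi_f=\sum R_\alpha fh_\alpha$ be a nonzero linear hierarchy. In $\Psi_f\barwedge\Psi_g$ the value of $\Psi_g$ is inserted either in $h_\alpha$ or in $R_\alpha$, and hence
\begin{equation}\label{equ.chain}
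\Psi_f\barwedge\Psi_g=\sum_{\alpha,\beta}R_\alpha\,f\,(dh_\alpha\,R_\beta)\,g\,h_\beta+(\text{trees which are not chains}).
\end{equation}
In the identity $[\Psi_f,\Psi_g]=\Psi_{[f,g]}$ keep the chains in which $f$ is nearer to the root than $g$. The coefficient of $h_\beta$ gives
\begin{equation}\label{equ.key}
\sum_\alpha R_\alpha\otimes dh_\alpha\,R_\beta=R_\beta\otimes Id\qquad\text{for every }\beta.
\end{equation}
Choose a linear form $\ell$ on $U$ which factors through one of the spaces $U_{r,m}$ and does not vanish on all the $R_\beta$. Put $\phi=\sum\ell(R_\alpha)h_\alpha$. Applying $\ell\otimes Id$ to \eqref{equ.key} we obtain
\[ d\phi\,R_\beta=\ell(R_\beta)\,Id\qquad\text{for every }\beta.\]
For some $\beta$ the right side is nonzero, and taking constant terms shows that $\phi^1$ is invertible. Moreover
\[ d\phi\,\Psi_f=\sum_\beta\ell(R_\beta)fh_\beta=f\phi,\]
so $\Psi_f=\phi^*f$. The tensor $\sum R_\alpha\otimes h_\alpha$ thus equals $(d\phi)^{-1}\otimes\phi$, which determines $\phi$ up to a scalar. As $\phi$ is the image of this tensor under $\ell\otimes Id$, it is uniform when $\Psi$ is. The converse is clear.

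Now let $\Psi$ be a nonzero hierarchy. Since $\Psi_x=[\Psi_{Id},\Psi_x]$, its restriction to $\End^*(A)$ is nonzero, and so $\Psi_f=\phi^*f$. Write $\phi\barwedge\Psi_x=Tx$ with $T\in U$. By \eqref{equ.prelie}, the relation $[\Psi_f,\Psi_x]=\Psi_{f(x)}$ becomes
\[ fTx-(-1)^{|f||x|}(Tx)\barwedge\Psi_f=Tfx.\]
The terms in which $x$ occurs inside the argument of $f$ give $Id\otimes T=T\otimes Id$. Hence $T$ is a scalar $c$.
\end{proof}

No unit was used, so the statement about linear hierarchies also covers the non-unitary setting of \cite[Theorem 5.1]{manetti}.

Suppose now that $\operatorname{char}\K\ne2$. A \emph{natural curved $L_\infty$ structure} is a rule $f\mapsto Q_f$ as in Lemma~\ref{lem.natural}(c) such that $Q_f\barwedge Q_f=0$. Every hierarchy restricts to such a rule. Under a nondegeneracy assumption the converse holds.

\begin{theorem}\label{thm.squarezero}
Let $Q$ be a natural curved $L_\infty$ structure. For $|a|=r$ let $\lambda_r$ be the coefficient of $f(a)$ in $Q^1_f(a)$. If every $\lambda_r$ is nonzero, then $Q_f=\phi^*f$ for a natural chart $\phi$; in particular $Q$ extends to a hierarchy. If every $\lambda_r$ is $1$, one can choose $\phi$ so that $f\phi$ is the sum of the terms of $Q_f$ in which $f$ is applied last.
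\end{theorem}

\begin{proof}
Write $Q_f=\sum R_\alpha fh_\alpha$ as in Lemma~\ref{lem.natural}(c), and let $c_\alpha\pi_{s_\alpha+1}$ be the constant term of $R_\alpha$. Put $\psi=\sum c_\alpha h_\alpha$. Then $f\psi$ is the sum of the terms in which $f$ is applied last, and $\psi^1=\sum\lambda_r\pi_r$.

Use \eqref{equ.chain} with $g=f$. The only chains killed by $f^2=0$ are those whose middle factor is constant, so $Q_f\barwedge Q_f=0$ implies
\begin{equation}\label{equ.keyzero}
\sum_\alpha R_\alpha\otimes dh_\alpha\,R_\beta\ \in\ U\hot U_0\qquad\text{for every }\beta.
\end{equation}
The coefficient of $\pi_{s+1}$ in the first factor is $\pi_s\,d\psi\,R_\beta$. It follows that $d\psi\,R_\beta$ lies in $U_0$, and hence equals its constant term $c_\beta\psi^1\pi_{s_\beta+1}$. Therefore $d\psi\,Q_f=\psi^1f\psi$.

Define $\theta=\sum\theta_r\pi_r$ by $\theta_0=1$ and $\theta_{r+1}\lambda_{r+1}=\theta_r$. Then $\theta\psi^1f=f\theta$, and the chart $\phi=\theta\psi$ satisfies $d\phi\,Q_f=f\phi$.
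\end{proof}

\bigskip
\section{Exponentials and the case of characteristic zero}\label{sec.zero}

From now on $\sP$ is a variety, and $\varepsilon\colon\sP(n)\to\K$ is evaluation at $(1,\ldots,1)$.

\begin{definition}
A \emph{Koszul hierarchy} is a uniform hierarchy satisfying the initial terms and gauge fixing conditions. An \emph{exponential} is a sequence $\phi=(\phi^n)_{n\ge0}$ with $\phi^n\in\sP(n)^{\Sigma_n}$ and $\varepsilon(\phi^n)=1$.
\end{definition}

\begin{proposition}\label{prop.exp}\leavevmode
\begin{itemize}
\item[(a)] The map $\phi\mapsto\phi^*$ is a bijection from exponentials to Koszul hierarchies.
\item[(b)] If some hierarchy, uniform or not, satisfies conditions {\rm(4)} and {\rm(5)}, then an exponential exists.
\item[(c)] If $\operatorname{char}\K\ne2$, restriction is a bijection from Koszul hierarchies to the uniform natural curved $L_\infty$ structures which agree with \eqref{equ.koszul} on graded commutative algebras.
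\end{itemize}
\end{proposition}

\begin{proof}
By Theorem~\ref{thm.class}, the hierarchies satisfying (4) are the maps $\phi^*$ with $\phi^0=1$ and $\phi^1=Id$, and such a $\phi$ is unique. Condition (5) then says that $\phi\barwedge1=\phi$ on $\K$, that is, $\phi^n(1,\ldots,1)=1$ for all $n$. This proves (a). It also proves (b), since the components of $\phi$ on arguments of degree $0$ form an exponential.

On a commutative algebra every exponential is $\phi^n=a_1\cdots a_n$. Hence
\[(d\phi\,X)(a_1,\ldots,a_n)=\sum_{I\sqcup J}\pm X(a_I)\prod_{j\in J}a_j.\]
The inverse of $d\phi$ is given by the same formula with the sign $(-1)^{\#J}$, so $\phi^*f$ is \eqref{equ.koszul}.

Conversely, let $Q$ be as in (c). Its terms with $f$ applied last have the form $f\phi$, with $\phi$ uniform. Comparison with \eqref{equ.koszul} gives $\varepsilon(\phi^n)=1$, and Theorem~\ref{thm.squarezero} gives $Q_f=\phi^*f$. These two constructions are inverse to each other.
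\end{proof}

\begin{lemma}\label{lem.basechange}
Let $\operatorname{char}\K=0$, and let $\psi$ be a natural chart such that $\psi^*$ satisfies base change. Then $\eta=(\psi^1)^{-1}(\psi-\psi^0)$ is uniform.
\end{lemma}

\begin{proof}
Let $X\in F$ be multilinear over the centre. Adjoining central variables $\tau_i$ of degree $-|a_i|$, as in \cite{manetti}, we get
\[X(a_1\tau_1,\ldots,a_n\tau_n)=\pm X(a_1,\ldots,a_n)\tau_1\cdots\tau_n.\]
So $X$ coincides with the uniform element that has the same values on arguments of degree $0$.

Write $\psi^0=b\cdot1$. By the above, $Z=\psi^*Id-b\,\psi^*1$ is uniform. It satisfies $\eta\barwedge Z=\eta$, where $\eta^0=0$ and $\eta^1=Id$. Thus $Z^0=0$, $Z^1=Id$ and
\[ (1-n)\eta^n=\sum_{k=1}^{n-1}\eta^k\barwedge Z^{n-k+1}\qquad(n\ge2).\]
The claim follows by induction on $n$.
\end{proof}

A variety is \emph{power-associative} if its free algebra on one generator of degree $0$ is the polynomial ring. Associative, alternative and Jordan algebras have this property.

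\begin{theorem}\label{thm.zero}
Let $\sP$ be a variety over a field of characteristic $0$.
\begin{itemize}
\item[(a)] The solutions of conditions {\rm(1)--(5)} are the Koszul hierarchies, and there is at least one.
\item[(b)] There is exactly one if and only if $\sP$ is power-associative.
\item[(c)] Let $\sP$ be power-associative, with exponential $\phi$. Every solution of {\rm(1)}, {\rm(2)}, {\rm(3)} and {\rm(5)} with $\Psi_1\ne0$ is a rescaling of the Koszul hierarchy: it equals $\psi^*$, where $\psi^n=\lambda^n\theta\phi^n$ for some $\lambda\in\K^\times$ and some invertible $\theta\in U_0$.
\end{itemize}
\end{theorem}

\begin{proof}
Uniform hierarchies satisfy base change. Conversely, a solution of (1)--(5) is $\psi^*$ with $\psi^0=1$ and $\psi^1=Id$, and $\psi$ is uniform by Lemma~\ref{lem.basechange}. An exponential is obtained by averaging over $\Sigma_n$ any bracketing of $a_1\cdots a_n$. This proves (a).

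The exponential is unique if and only if every $\sP(n)^{\Sigma_n}$ has dimension $1$. In characteristic $0$ this space is isomorphic to the space of coinvariants, which is the part of length $n$ of the free algebra on one generator. This proves (b).

In (c), the constant $c$ of Theorem~\ref{thm.class} is nonzero, so after rescaling the chart we have $\Psi=\psi^*$. By Lemma~\ref{lem.basechange}, $\psi^n=c_n\psi^1\phi^n$ for $n\ge1$, with $c_n\in\K$ and $c_1=1$. On the algebra $\K$ the element $\Psi_{Id}$ is a constant $\kappa$, and $\psi\barwedge\kappa=\psi$ gives $\kappa c_{n+1}=c_n$ and $\psi^0=\kappa\psi^1(1)$. Hence $\kappa\ne0$, and we take $\lambda=\kappa^{-1}$ and $\theta=\kappa\psi^1$.
\end{proof}

Outside the power-associative case, the different solutions correspond to different non-associative exponential series, such as the one studied in \cite{DG}.

\begin{example}
Base change cannot be dropped from (b). On associative algebras, add to $\phi^2(a,b)$ the graded symmetric term $(|a|-|b|)\{a,b\}$. The resulting hierarchy satisfies (1), (2), (4) and (5), and agrees with \eqref{equ.koszul} on commutative algebras. By Theorem~\ref{thm.class} it differs from the Koszul hierarchy.
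\end{example}

\bigskip
\section{Existence in positive characteristic}\label{sec.existence}

In this section and the next, $\K$ has characteristic $p>0$. Uniformity takes the place of base change; by Proposition~\ref{prop.exp}(b), this choice has no effect on existence. We first show that existence is decided in arity $p$. The argument is modelled on the classical construction of all divided powers from the $p$th one.

\begin{proposition}
A variety $\sP$ has a Koszul hierarchy if and only if some $w\in\sP(p)$ with $\varepsilon(w)=1$ is invariant under cyclic permutations.
\end{proposition}

\begin{proof}
Given an exponential, take $w=\phi^p$. Conversely, set $w_0=Id$ and $w_{k+1}=w(w_k,\ldots,w_k)$. Then $w_k$ is invariant under the $k$-fold wreath product of cyclic groups of order $p$, a Sylow $p$-subgroup of $\Sigma_{p^k}$. Write $n=\sum n_kp^k$ in base $p$. A product of $n_k$ copies of each $w_k$, in any bracketing, is invariant under a Sylow $p$-subgroup of $\Sigma_n$. The index of this subgroup is invertible in $\K$, and we define $\phi^n$ by averaging over its cosets.
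\end{proof}

For associative algebras the criterion can be made explicit. We write $L_x$ for left multiplication by $x$. In graded algebras, \eqref{equ.W} stands for its full linearization.

\begin{theorem}\label{thm.existence}
A variety of associative algebras has a Koszul hierarchy if and only if it satisfies \eqref{equ.W}. In that case exactly one Koszul hierarchy has $\Psi^n_{L_x}=0$ for all $x$ and all $n\ge p$.
\end{theorem}

Identities between uniform operations can be checked on algebras concentrated in degree $0$, so let $A$ be such an algebra in the variety. The product
\[ (X\star Y)(a_1,\ldots,a_n)=\sum_{I\sqcup J}X(a_I)Y(a_J)\]
makes $D(A)$ an associative algebra which contains $A$ and satisfies all its multilinear identities. For $b\in A$ the maps $\de_bX=X\barwedge b$ are commuting derivations of $D(A)$.

Let $t\in D(A)$ be the identity map of $A$, regarded as the generic element, and let $t^n$ be its $n$th power for $\star$. Then $\de_bt=b$. Substituting $t$ for a variable amounts to linearizing in that variable; for a homogeneous identity of degree $<p$ in the variable, the result is an equivalent identity.

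Put $\delta=\{t,-\}$. For a polynomial $P(u,v)$ define $P\langle b,c\rangle$ linearly by
\[u^iv^j\langle b,c\rangle=\{\delta^ib,\delta^jc\}.\]
On these expressions $\delta$ acts as multiplication by $u+v$. From $\de_b(\delta^kc)=\sum_{i+j=k-1}\delta^i\{b,\delta^jc\}$ we get the following identities over $\Z$, the first of which is in \cite{petracci}:
\begin{align}
\de_b(\delta^kc)&=\frac{(u+v)^k-v^k}{u}\langle b,c\rangle,\label{equ.der}\\
\de_b(\delta^kc)-\de_c(\delta^kb)&=\frac{(u+v)^{k+1}-u^{k+1}-v^{k+1}}{uv}\langle b,c\rangle.\label{equ.curl}
\end{align}
Since $\frac1p\binom pi\equiv(-1)^{i-1}/i$ modulo $p$, the identity \eqref{equ.W} is equivalent to $C\langle b,c\rangle=0$, where
\[ C=\frac{(u+v)^p-u^p-v^p}{p\,uv}\in\Z[u,v].\]

\begin{proof}[Proof of Theorem~\ref{thm.existence}]
Let $\omega=\sum_{k=0}^{p-2}\delta^k/(k+1)!$. By \eqref{equ.curl},
\begin{equation}\label{equ.curvature}
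\{\omega b,\omega c\}-\de_b(\omega c)+\de_c(\omega b)=\sum_{n=p}^{2p-2}C_n\langle b,c\rangle,\qquad C_n=\sum_{\substack{i+j=n\\ 0<i,j<p}}\frac{u^{i-1}v^{j-1}}{i!\,j!}.
\end{equation}
The component of arity $p-2$ is $C_p\langle b,c\rangle$, and $C_p=C/(p-1)!=-C$.

\emph{Sufficiency.} Assume \eqref{equ.W}. Taking $b=a$ gives the Engel identity
\begin{equation}\label{equ.engel}
\ad_a^{\,p-1}c=0.
\end{equation}
The polynomials $P$ such that $P\langle b,c\rangle=0$ for all $b,c\in D(A)$ form an ideal, which contains $C_p$, $u^{p-1}$ and $v^{p-1}$. For $p\le n\le2p-3$ we have
\[ (u+v)C_n\equiv(n+1)C_{n+1}\pmod{u^{p-1},\,v^{p-1}},\]
and $n+1$ is invertible. So the right side of \eqref{equ.curvature} vanishes.

We can now solve
\begin{equation}\label{equ.ode}
\phi^0=1,\qquad \de_b\phi=\omega b\star\phi
\end{equation}
by induction on the arity. Given $\phi^0,\ldots,\phi^n$, define $\phi^{n+1}(b,a_1,\ldots,a_n)$ to be $(\omega b\star\phi)^n(a_1,\ldots,a_n)$. This is symmetric in the $a_i$. In arity $n-1$ we have
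\[\de_c(\omega b\star\phi)=(\de_c(\omega b)+\omega b\star\omega c)\star\phi,\]
which is symmetric in $b$ and $c$ by \eqref{equ.curvature}. Hence $\phi^{n+1}$ is symmetric. It is given by a multilinear polynomial independent of $A$, and the case $A=\K$ shows that $\varepsilon(\phi^{n+1})=1$. Thus $\phi$ is an exponential.

\emph{Necessity.} Let $\psi$ be any exponential. Summing over $\Sigma_n$ gives $n!\,\psi^n=t^n$. Hence $\psi^n=t^n/n!$ for $n<p$, and $t^p=0$. The latter implies
\[ \delta^{p-1}b=\sum_{i+j=p-1}t^i\star b\star t^j=\de_b(t^p)=0.\]
Define $\omega'\in M(A)$ by $\de_b\psi=\omega'b\star\psi$. Since the derivations $\de_b$ commute,
\begin{equation}\label{equ.flat}
\{\omega'b,\omega'c\}-\de_b(\omega'c)+\de_c(\omega'b)=0.
\end{equation}
We claim that $\omega'b=\omega b$ in arities $\le p-1$. In arities $\le p-2$ this is the usual formula for the derivative of the exponential, whose denominators in this range are prime to $p$.

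It remains to show that the component $\eta$ of arity $p-1$ of $\omega'b$ vanishes. For $n<p$ the operation $(\de_1\psi)^n$ is symmetric and has $\varepsilon=1$, so it equals $\psi^n$. Hence $\omega'1=1$ in arities $\le p-1$, and \eqref{equ.flat} with $c=1$ gives $\de_1\eta=0$. As $(p-1)!$ is invertible, $\eta$ is a polynomial in $t$ and $b$, and we can write
\[ \eta=\sum_{j=0}^{k}c_j\,t^j\star\delta^{p-1-j}b,\qquad k\le p-1.\]
If $k=0$ we are done. Otherwise we may assume $c_k\ne0$. Since $\de_1$ commutes with $\delta$ and $\de_1t=1$, we get
\[0=\de_1^k\eta=k!\,c_k\,\delta^{p-1-k}b.\]
Then every summand of $\eta$ vanishes, and the claim is proved. Comparing \eqref{equ.flat} with \eqref{equ.curvature} in arity $p-2$ now gives $C\langle b,c\rangle=0$.

\emph{Normalization.} Keep the notation of the previous step. We have $d\psi\,X=\omega'X\star\psi$ and $L_x\psi=x\star\psi$, so $\psi^*L_x=(\omega')^{-1}x$. Since $\delta^{p-1}=0$, the element $\omega^{-1}$ is a polynomial in $\delta$ of degree at most $p-2$. Therefore the solution $\phi$ of \eqref{equ.ode} has the required vanishing property.

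For any $\psi$, the claim shows that $(\omega')^{-1}x$ and $\omega^{-1}x$ agree in arities $\le p-1$. If the former vanishes in arities $\ge p$, then $\omega'=\omega$. In that case $\psi$ solves \eqref{equ.ode}, and $\psi=\phi$.
\end{proof}

\begin{remark}
Let $\bar\phi$ be the inverse of $\phi$ for $\star$, and let $B_k$ be the Bernoulli numbers. The proof shows that the normalized hierarchy is
\[ \Psi_x=\sum_{k=0}^{p-2}\frac{B_k}{k!}\,\delta^k(x\star\bar\phi),\qquad \Psi_f=\sum_{k=0}^{p-2}\frac{B_k}{k!}\,\delta^k(f\phi\star\bar\phi).\]
These are truncated analogues of the formulas of \cite{bandiera,bering}.
\end{remark}

\begin{example}
For $p=2$ the identity \eqref{equ.W} is commutativity, and for $p=3$ it is $\{a,\{b,c\}\}=0$. For $p\ge5$ it does not imply Lie nilpotency of class $<p$. Indeed, its multilinear consequences of degree $p$ span a space of dimension at most $\binom p2$, whereas the multilinear Lie polynomials of degree $p$ span a space of dimension $(p-1)!$.
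\end{example}

\bigskip
\section{Uniqueness in positive characteristic}\label{sec.unique}

\begin{theorem}\label{thm.uniquep}\leavevmode
\begin{itemize}
\item[(a)] Let $\sP$ be a variety of associative algebras satisfying \eqref{equ.W}. If $p\le5$, or if $\sP$ is Lie nilpotent of class $<p$, then $\sP$ has exactly one Koszul hierarchy.
\item[(b)] For every $p\ge7$ some variety of associative algebras has infinitely many Koszul hierarchies.
\end{itemize}
\end{theorem}

The proof of (a) rests on the following criterion.

\begin{lemma}\label{lem.products}
A variety of associative algebras has at most one exponential if it satisfies all the identities
\begin{equation}\label{equ.products}
(\ad_a^{k_1}y_1)\cdots(\ad_a^{k_r}y_r)=0,\qquad k_i\ge0,\quad k_1+\cdots+k_r=p-1.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a nonzero $\psi\in\sP(n)^{\Sigma_n}$ with $\varepsilon(\psi)=0$; choose $n$ minimal. Then $\de_1\psi=0$. Also $n!\,\psi=\varepsilon(\psi)t^n=0$, so $n\ge p$.

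Let $r=n-p+1$ and $X=\de_{y_1}\cdots\de_{y_r}\psi$. As $X$ has arity $p-1$, it is a polynomial in $t,y_1,\ldots,y_r$ of degree $p-1$ in $t$. Moving $t$ to the left we get $X=\sum_jt^j\star q_j$, where $q_j$ is a combination of products of elements $\delta^ky_i$ of total degree $p-1-j$ in $\delta$. Now $\de_1X=0$ and $\de_1q_j=0$, and therefore
\[ X=\sum_{i=0}^{p-1}\frac{(-t)^i}{i!}\star\de_1^iX=q_0.\]
By \eqref{equ.products}, $q_0=0$. Since the $y_i$ are arbitrary, $\psi=0$, a contradiction.
\end{proof}

In the rest of this section $\delta=\ad_a$ for a fixed element $a$. For a polynomial $P(x_0,\ldots,x_r)$ define $P[y_1,\ldots,y_r]$ linearly by
\[ x_0^{i_0}\cdots x_r^{i_r}[y_1,\ldots,y_r]=a^{i_0}y_1a^{i_1}\cdots y_ra^{i_r}.\]
For $r=2$ we put $u=x_0-x_1$ and $v=x_1-x_2$, so that
\[P\langle b,c\rangle=P(u,v)[b,c]-P(v,u)[c,b].\]

\begin{proof}[Proof of Theorem~\ref{thm.uniquep}(a)]
By Theorem~\ref{thm.existence} and Lemma~\ref{lem.products}, it suffices to prove \eqref{equ.products}.

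\emph{The case $p\le5$.} Let $V$ be the span of the differences of $x_0,\ldots,x_r$, and let $H_r=S^{p-1}V$ be the space of forms of degree $p-1$ in these differences. We must show that $H_r$ acts as zero. We use induction on $r$, the case $r=1$ being \eqref{equ.engel}.

For $r\ge2$ let $V_i\subset V$ be the hyperplane of linear forms not involving $x_i$. These $r+1$ hyperplanes are distinct. Each $S^{p-1}V_i$ acts as zero by induction: merge $y_i$ with $y_{i+1}$, or split off $y_1$ or $y_r$. As $(p-1)!$ is invertible, the dual of $H_r$ is $S^{p-1}(V^*)$, and the annihilator of $S^{p-1}V_i$ consists of the multiples of an equation of $V_i$. Hence $H_r'=\sum_iS^{p-1}V_i$ equals $H_r$ when $r+1>p-1$, and has codimension $1$ when $r+1=p-1$. Only $p=5$ with $r=2,3$ remains.

Let $r=2$. Here $C=u^3+2u^2v+2uv^2+v^3$, and \eqref{equ.W} reads $C[b,c]=C[c,b]$. Replace $c$ by $ac$ and subtract the original identity multiplied on the left by $a$. This gives $(uC)[b,c]=0$. Replacing $b$ by $ba$ and multiplying on the right gives in the same way $(vC)[b,c]=0$. Modulo $u^4$ and $v^4$, the forms $uC$, $vC$ and $(u+v)^4$ have coefficient vectors
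\[(2,2,1),\qquad (1,2,2),\qquad (4,6,4),\]
with determinant $-2$. So $H_2$ is spanned by forms which act as zero.

Let $r=3$, and let $\kappa(P)$ be the coefficient of $x_0x_1x_2x_3$ in $P$. By \eqref{equ.engel} and \eqref{equ.der},
\[ G[b,c]+G[c,b]=0,\qquad G=\frac{(u+v)^4-v^4}{u}=u^3-u^2v+uv^2-v^3.\]
Taking $b=(\delta y_1)y_2$ and $c=y_3$ gives $P_1[y_1,y_2,y_3]+P_2[y_3,y_1,y_2]=0$, where
\[ P_1=(x_0-x_1)G(x_0-x_2,x_2-x_3),\qquad P_2=(x_1-x_2)G(x_0-x_1,x_1-x_3).\]
The coefficient of $xyz$ in $G(x-y,y-z)$ is $-4$, so $\kappa(P_1)=\kappa(P_2)=4$. In particular $\kappa$ is nonzero on $H_3$, and its kernel there is $H_3'$. Thus $P_1$ and $P_2$ act as the same trilinear map $\tau$, and every element of $H_3$ acts as a multiple of $\tau$. Applying the relation $\tau(y_1,y_2,y_3)=-\tau(y_3,y_1,y_2)$ three times gives $\tau=-\tau$, so $\tau=0$.

\emph{The Lie nilpotent case.} We may assume $p\ge7$. Let $T^{(k)}$ be the ideal generated by the iterated commutators of $k$ elements, with $T^{(1)}=A$. We use the theorem of Bapat and Jordan \cite[Corollary 1.4]{BJ}, in the form recalled in \cite[Theorem 1.2]{DK}: over a field of characteristic different from $2$ and $3$,
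\begin{equation}\label{equ.BJ}
T^{(k)}T^{(l)}\subseteq T^{(k+l-1)}\qquad\text{if $k$ or $l$ is odd.}
\end{equation}
We prove by induction on $r$ that $(\delta^{k_1}y_1)\cdots(\delta^{k_r}y_r)$ lies in $T^{(1+k_1+\cdots+k_r)}$ for all $k_i\ge0$. Since $T^{(p)}=0$, this gives \eqref{equ.products}.

The case $r=1$ is clear. If $k_1$ is even, split off the first factor and apply \eqref{equ.BJ}. If $k_1$ and $k_2$ are both odd, split off the first two factors, using
\[ (\delta^{k_1}y_1)(\delta^{k_2}y_2)=\{\delta^{k_2}(ay_2),\delta^{k_1-1}y_1\}-a\{\delta^{k_2}y_2,\delta^{k_1-1}y_1\}\in T^{(k_1+k_2+1)}.\]
If $k_1$ is odd and $k_2$ is even, exchange the first two factors. Their commutator lies in $T^{(k_1+k_2+2)}$, whose index is odd, so \eqref{equ.BJ} also applies to the error term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.uniquep}(b)]
Put $m=p-1\ge6$, and let $\sE$ be the variety of associative $\Q$-algebras defined by $\ad_a^mb=0$.

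\emph{Step 1. Some product $(\delta^ib)(\delta^jb)$ with $i,j\ge1$ and $i+j=m$ is nonzero in $\sE$.} Let $E(z_1,\ldots,z_m;z_0)$ be the polarization of $\ad_a^mz_0$. The identities of $\sE$ are spanned by the values of $E$ on nonempty words, multiplied on both sides by words. Consider those of degree $m$ in $a$ and degree $2$ in $b$. Linearizing $\ad_a^ma=0$ shows that we may assume $z_0\ne a$. If we omit from the notation the arguments equal to $a$, the remaining generators are:
\begin{itemize}
\item[(i)] $E(\,;b)b$, \ $bE(\,;b)$, \ $E(\,;b^2)$;
\item[(ii)] $aE(b;b)$, \ $E(b;b)a$, \ $E(b;c)$, \ $E(c;b)$, \ with $c=ab$ or $c=ba$;
\item[(iii)] $E(b,b;a^2)$, \ $E(a^2,b;b)$.
\end{itemize}
Write each of them as $P[b,b]$, and map $P$ to $\Q[u,v]$ by setting $x_1=0$.

The elements (i) give $u^m$, $v^m$ and $(u+v)^m$. By \eqref{equ.der} we have $mE(b;c)=G[b,c]-G'[c,b]$, where
\[uG=(u+v)^m-v^m,\qquad vG'=(u+v)^m-u^m.\]
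So the elements (ii) give combinations of $uG$, $vG$, $uG'$ and $vG'$, and add at most two dimensions. The part of degree $2$ in $b$ of $\ad_{a+b}^m(a+b)^2=0$ expresses $E(b,b;a^2)$ through (i) and (ii). So (iii) adds at most one dimension.

The total image has dimension at most $6<m+1$ and contains $u^m$ and $v^m$. It therefore misses some $u^iv^j$ with $i,j\ge1$, and this monomial is the image of $(\delta^ib)(\delta^jb)$.

\emph{Step 2. Reduction modulo $p$.} Let $\sE_\Z(n)\subset\sE(n)$ be the lattice spanned by the monomials, and put $\sP=\sE_\Z\otimes\K$. By \eqref{equ.curl} with $k=p-1$, the linearization of $C\langle b,c\rangle$ vanishes in $\sE_\Z$. Hence $\sP$ satisfies \eqref{equ.W}.

Linearize the product found in Step 1, with the first two variables replacing $b$, and divide it in $\sE_\Z(p+1)$ by the largest possible power of $p$. We obtain a nonzero element $q_{12}\in\sP(p+1)$, invariant under $\Sigma_2\times\Sigma_{p-1}$. Denote its translates by $q_{kl}=q_{lk}$. Because $i,j\ge1$ and $\delta1=\delta a=0$, each $q_{kl}$ vanishes when a variable is set to $1$, and
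\[ \sum_{l\ne k}q_{kl}=0\qquad\text{for every }k.\]
The order of $\Sigma_2\times\Sigma_{p-1}$ is prime to $p$, so some linear form $\ell$ invariant under this group has $\ell(q_{12})=1$. The relations for $k=1$ and $k=3$ read
\[ 1+(p-1)\ell(q_{13})=0,\qquad 2\ell(q_{13})+(p-2)\ell(q_{34})=0.\]
Hence $\ell(q_{kl})=1$ for all $k\ne l$.

Now pass to the subvariety defined by the identities $q_{kl}-q_{12}=0$. These vanish when a variable is set to $1$, so their consequences in arity $p+1$ are only their linear combinations, and $\ell$ kills them. In the subvariety, $q_{12}$ is therefore nonzero and symmetric, with $\varepsilon(q_{12})=0$. An exponential $\phi$ exists by Theorem~\ref{thm.existence}, and adding multiples of $q_{12}$ to $\phi^{p+1}$ gives infinitely many others.
\end{proof}

\begin{corollary}
The variety of all unitary associative algebras which are Lie nilpotent of class at most $c$ has exactly one Koszul hierarchy if $c<p$, and none if $c\ge p$.
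\end{corollary}

\begin{proof}
For $c<p$ the variety satisfies \eqref{equ.W}, and Theorem~\ref{thm.uniquep}(a) applies. For $c\ge p$ its defining identity has degree greater than $p$ and vanishes when a variable is set to $1$. So it has no nonzero consequence of degree $p$, and \eqref{equ.W} fails.
\end{proof}

\bigskip
\section{Additional remarks}

\subsection*{Degenerate $L_\infty$ structures}

For uniform structures on unitary associative algebras in characteristic $0$, the classification can be completed without the nondegeneracy assumption of Theorem~\ref{thm.squarezero}. The uniform elements of $F$ form the space $\K[[t]]$. Those of $U$ form the domain $\K[[x,y]]$, where $x$ and $y$ are left and right multiplication by $t$. In this notation $d\phi=(\phi(x)-\phi(y))/(x-y)$.

\begin{proposition}
In characteristic $0$, the uniform natural curved $L_\infty$ structures on unitary associative algebras are exactly
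\[ Q_f=\lambda\,\phi^*f\qquad\text{and}\qquad Q_f=\frac{x-y}{\varphi(x)-\varphi(y)}\,f(1),\]
where $\lambda\in\K$, $\phi\in\K[[t]]$ satisfies $\phi'(0)\ne0$, and $\varphi\in\K((t))$ has order $1$ or $-1$.
\end{proposition}

\begin{proof}
Write $Q_f=\sum_kR_k\,f\,t^k$. Suppose first that $R_k\ne0$ for some $k\ge1$. Let $\ell$ be the linear form extracting a nonzero coefficient of $R_k$, and put $\phi=\sum_j\ell(R_j)t^j$. As in \eqref{equ.keyzero}, every $d\phi\,R_j$ is a scalar $c_j$. Since $d\phi\ne0$, we have $c_k\ne0$, so $\phi$ is a chart. From $\ell(R_j)=c_j\,\ell((d\phi)^{-1})$ we get $\sum c_jt^j=\lambda\phi$ for a scalar $\lambda$, and $Q_f=\lambda\,\phi^*f$.

Otherwise $Q_f=Rw$ with $w=f(1)$, and we may assume $R\ne0$. Represent the linearly independent elements $t^i\star w\star t^j\star w\star t^k$ by $x^iy^jz^k$. As $w$ is odd, $Q_f\barwedge Q_f=0$ reads
\[ \frac{R(x,y)-R(x,z)}{y-z}\,R(y,z)=\frac{R(x,z)-R(y,z)}{x-y}\,R(x,y).\]
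For $S(x,y)=(x-y)/R(x,y)$ this is equivalent to $S(x,z)=S(x,y)+S(y,z)$. Expand in Laurent series of $z$ and take the coefficient of $z^0$. We find $S(x,y)=\varphi(x)-\varphi(y)$ with $\varphi\in\K((t))$, and we may assume that $\varphi$ has no constant term.

If $\varphi$ has positive order, then $R\,d\varphi=1$ and the order is $1$. If it has order $-k<0$, then $\psi=-1/\varphi$ satisfies $R\,d\psi=\psi(x)\psi(y)$. The terms of lowest degree show that $(x^k-y^k)/(x-y)$ divides $x^ky^k$, so $k=1$. Conversely, the first family consists of solutions by Lemma~\ref{lem.chart}, and the second by the equation for $S$.
\end{proof}

\subsection*{An open question}

For $p\ge7$, the varieties constructed in Theorem~\ref{thm.uniquep}(b) are obtained by imposing further identities besides \eqref{equ.W}. We have not determined whether, for these primes, the normalization of Theorem~\ref{thm.existence} is needed on the variety defined by \eqref{equ.W} alone.

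\end{document}
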